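# Radiative lifetime and localization length in disordered quantum wires: an optimal criterion for the one-dimensional regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radiative lifetime of thermalized excitons is related to their localization length in a quantum wire with arbitrary static disorder. We prove that if the radiative rate is a fraction $1-\varepsilon$ of the ideal one-dimensional rate, the root mean square size of the populated eigenstates is at least $[1-o(1)]\,\lambda/\sqrt{48\pi\varepsilon}$ as $\varepsilon\to0$, where $\lambda$ is the thermal de Broglie wavelength. The exponent and the constant are optimal. Explicit bounds are given at finite $\varepsilon$ for the eigenstates, for the spreading of excitons in a finite time and for the size of an emitting island. Conversely, monolayer steps of any height preserve the ideal lifetime when their spacing is large compared to $\lambda$. The absolute value of the lifetime is essential: a collection of quantum boxes can follow a $\sqrt T$ law with a different prefactor.

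## I. Introduction

Interface disorder decides whether a quantum wire (QWR) behaves as a one-dimensional (1D) system or as a chain of quantum boxes. The usual test is the radiative lifetime, which grows as $\sqrt T$ for free thermalized excitons [1]. This law has been observed in semiconductor wires [2] and in polydiacetylene chains [3], where spatial coherence was later measured directly [4]. Guillet *et al.* [5] observed it down to 8 K in single islands of V-shaped QWRs. They proposed that the 1D regime is reached when the localization length greatly exceeds the thermal de Broglie wavelength, and took the lifetime as evidence of this regime.

The known links between lifetime and localization length rest on a model of the disorder. Oberli *et al.* deduced a length from the low-temperature lifetime by assuming a Gaussian wavefunction [6], and disordered molecular chains have been simulated for given statistics of the site energies [7]. To our knowledge, it has not been determined how much delocalization a given lifetime guarantees when the potential is unknown.

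In this paper we answer this question with the optimal constant (Part II). We first bound the coherence of the excitons by the size of their island (Part III). A nearly ideal lifetime is then shown to force a locally free thermal state (Part IV), and in turn extended eigenstates (Part V and the appendix). Finally the result is applied to monolayer steps and to the data of Ref. [5] (Part VI). The work is theoretical and contains no new measurement.

The model is the rigid exciton of Ref. [5], with Hamiltonian $H=p^2/2m_X+V(x)$ on a finite interval $I$ with hard ends. The potential $V$ is any bounded function. No constant below depends on $V$ or $I$, so hard walls and parabolic wells are covered as limits. The excitons are dilute and in thermal equilibrium on $I$, which may be one island or a whole wire. Phonons serve only to maintain this equilibrium.

## II. Radiative lifetime and extension of the excitons

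Let $\rho=e^{-H/k_BT}/Z=\sum_j\rho_j|\psi_j\rangle\langle\psi_j|$, with energies $E_j$. All kernels are extended by zero outside $I$. We write $n(x)=\rho(x,x)$ and

$$
\lambda=\sqrt{\frac{2\pi\hbar^2}{m_Xk_BT}},\qquad g(y)=\int\rho(x+y,x)\,dx\ge0,\qquad g_0(y)=e^{-\pi y^2/\lambda^2}.
$$

The thermal oscillator strength, relative to that of a perfect wire, is

$$
R=\frac1\lambda\sum_j\rho_j\Big(\int\psi_j\Big)^2=\frac1\lambda\int g(y)\,dy\equiv1-\varepsilon. \tag{1}
$$

As in Ref. [5], wavevectors $|k|<k_\nu$ radiate at the rate $1/\tau_0$, and $\Delta=\hbar^2k_\nu^2/2m_X$. The ideal law is $\tau_{1D}=\tau_0\sqrt{\pi k_BT/4\Delta}$. The actual lifetime $\tau$ obeys $\tau_{1D}/\tau=\lambda^{-1}\int g(y)\,\frac{\sin k_\nu y}{k_\nu y}\,dy$. Since $g\le g_0$ (Part III),

$$
R-\frac{\Delta}{3k_BT}\le\frac{\tau_{1D}}{\tau}\le R. \tag{2}
$$

Hence $\varepsilon\le1-\tau_{1D}/\tau$ at every temperature, with equality in the usual limit $\Delta/k_BT\to0$.

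We use three lengths. The size $\sigma$ of the emitting region is the standard deviation of $n(x)$. The localization length $\xi$ is defined by $\xi^2=\sum_j\rho_j\,\mathrm{Var}_{\psi_j}(x)$, each state being measured from its own center. The distance covered in a time $t$ is $\xi_t$, where

$$
\xi_t^2=\frac1{2t}\int_0^\infty e^{-t'/t}\big\langle[x(t')-x(0)]^2\big\rangle\,dt'=\sum_{j,l}\rho_j|x_{jl}|^2\,\eta,\qquad \eta=\frac{\omega^2t^2}{1+\omega^2t^2}, \tag{3}
$$

and $\hbar\omega=E_j-E_l$. The spectrum is simple, so $\xi_t\le\xi_\infty=\xi\le\sigma$.

**Theorem.** *For every potential, $\varepsilon>0$ and the following statements hold.*

*(a) Along any sequence of wires, temperatures and times such that $\varepsilon\to0$ and $\sqrt\varepsilon\,k_BTt/\hbar\to\infty$, the choice $t=\infty$ being allowed,*

$$
\liminf\ 48\pi\,\varepsilon\,\xi_t^2/\lambda^2\ \ge\ 1. \tag{4}
$$

*The constant $48\pi$ cannot be decreased.*

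*(b) For all $\varepsilon$ and all $t\in(0,\infty]$,*

$$
\xi_t\ \ge\ \frac{(1-\sqrt2\,\varepsilon)\,\lambda}{34\sqrt\varepsilon+4.5\,\hbar/(k_BTt)}. \tag{5}
$$

*(c) The size of the emitting region satisfies*

$$
48\pi\,\sigma^2/\lambda^2\ \ge\ 1/\varepsilon-16.2. \tag{6}
$$

Optimality follows from the parabolic well of frequency $\Omega$. With $\alpha=\hbar\Omega/2k_BT$, its Gaussian thermal state gives

$$
R^2=\frac{\tanh\alpha}{\alpha},\qquad \xi^2=\sigma^2=\frac{\lambda^2}{8\pi\alpha\tanh\alpha}. \tag{7}
$$

For small $\alpha$ we have $\varepsilon\simeq\alpha^2/6$, so $48\pi\varepsilon\xi^2/\lambda^2\to1$.

The closest general result known to us is a thermal uncertainty relation [8], which bounds $\sigma$ from below in terms of $\langle p^2\rangle$. The lifetime does not control $\langle p^2\rangle$: a small population in very narrow traps makes it arbitrarily large and hardly changes $R$. A different argument is therefore needed.

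In Parts III–V and in the appendix we set $\hbar=m_X=2k_BT=1$, so that $\lambda=2\sqrt\pi$ and $g_0=e^{-y^2/4}$. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function or of a kernel. Constants $C$ depend only on their subscripts.

## III. Coherence and size of an island

We start from a weighted estimate of the Boltzmann operator. It combines Davies' exponential weights [9] with a standard singular value argument [10].

**Lemma 1.** *Let $s_0\in\{1,2\}$ and let $\chi(x,s)$ be real and continuously differentiable. Put $W_s=\partial_s\chi+\frac12(\partial_x\chi)^2$. The singular values $d_j$ of $U=e^{\chi(\cdot,s_0)}e^{-s_0H}e^{-\chi(\cdot,0)}$ satisfy*

$$
\sum_jd_j^{\,2/s_0}\le Z\exp\Big[\frac1{s_0}\int_0^{s_0}ds\,\ln\!\int n\,e^{2W_s}dx\Big]. \tag{8}
$$

*Proof.* For $\psi(s)=e^{\chi(\cdot,s)}e^{-sH}e^{-\chi(\cdot,0)}\psi(0)$, an integration by parts gives

$$
\partial_s\|\psi\|^2=-2\langle\psi,(H-W_s)\psi\rangle.
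$$

The same identity holds for antisymmetric functions of $J$ coordinates. On that space $H-W_s$ is bounded below by the sum of its $J$ lowest one-particle eigenvalues $E_j(s)$, and the norm of $U$ is $d_1\cdots d_J$. Thus $d_1\cdots d_J\le\exp[-\int_0^{s_0}\sum_{j\le J}E_j(s)\,ds]$ for all $J$. Weyl's majorization inequality [10] and then Hölder's inequality give

$$
\sum_jd_j^{\,2/s_0}\le\sum_je^{-\frac2{s_0}\int E_j(s)ds}\le\exp\Big[\frac1{s_0}\int\ln\mathrm{Tr}\,e^{-2(H-W_s)}ds\Big].
$$

The Golden–Thompson inequality, $\mathrm{Tr}\,e^{-2(H-W)}\le\mathrm{Tr}\,e^{-2H}e^{2W}$, completes the proof. ∎

Fix $y$, and put $h=y(\theta-\frac12)$ for $\theta\in[0,1]$. Let $b(z,\theta)$ vanish at $\theta=0$ and $\theta=1$. We take $s_0=2$, $\theta=s/2$ and $\chi=yx/2+b(x-h,\theta)$. Then $2W_s=y^2/4+\partial_\theta b+(\partial_zb)^2$. Moreover $Ze^{y^2/2}g(y)=\int U(x+y,x)\,dx\le\sum_jd_j$. Therefore

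$$
\ln\frac{g(y)}{g_0(y)}\le\int_0^1d\theta\,\ln\!\int n(z+h)\,e^{\partial_\theta b+(\partial_zb)^2}dz. \tag{9}
$$

The choice $b=0$ gives $g\le g_0$, a form of the familiar Gaussian domination [11]. The shift $h$ is that of the displaced path integral of Ref. [12]. The information on the size of the island comes from $b$.

*Proof of (c).* Place the origin at the mean of $n$. For $c>0$ choose

$$
b(z,\theta)=\int_0^\theta\operatorname{arcsinh}\big[c\,h(\theta')\,z\big]\,d\theta'.
$$

This truncation is borrowed in spirit from Catoni's estimator [13]. Because $h$ is odd about $\theta=\frac12$, we have $b(z,1)=0$ and $|\partial_zb|\le c|y|\theta(1-\theta)/2$. Using $e^{\operatorname{arcsinh}\zeta}\le1+\zeta+\zeta^2/2$ and $\ln(1+\zeta)\le\zeta$ in (9),

$$
\begin{aligned}
\ln\frac g{g_0}&\le\int_0^1\Big[-ch^2+\frac{c^2h^2}2(\sigma^2+h^2)+\frac{c^2y^2}4\theta^2(1-\theta)^2\Big]d\theta\\
&=-\frac{cy^2}{12}+c^2y^2\Big(\frac{\sigma^2}{24}+\frac{y^2}{160}+\frac1{120}\Big).
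\end{aligned}
$$

Minimizing over $c$ yields

$$
g(y)\le g_0(y)\exp\Big(-\frac{y^2}{24\sigma^2+4.8+3.6\,y^2}\Big). \tag{10}
$$

Let $\mathbb E$ denote the average over $y$ with density $g_0/\lambda$. Then $\mathbb Ey^2=2$, $\mathbb Ey^4=12$ and $\varepsilon=\mathbb E(1-g/g_0)$. The bound $1-e^{-\zeta}\ge\zeta/(1+\zeta)$ and the Cauchy–Schwarz inequality give

$$
\varepsilon\ge\mathbb E\,\frac{y^2}{24\sigma^2+4.8+4.6y^2}\ge\frac{(\mathbb Ey^2)^2}{\mathbb E\,[y^2(24\sigma^2+4.8+4.6y^2)]}=\frac1{12\sigma^2+16.2}.
$$

This proves $\varepsilon>0$ and (6). ∎

## IV. Local structure of the thermal state

A long chain of small boxes has a large $\sigma$, so (6) does not yet bound the eigenstates. For this purpose we study the nonnegative symmetric kernel $\Psi=\rho^{1/2}=e^{-H}/\sqrt Z$, which has $\|\Psi\|=1$.

Put $X=x-x'$ and $w(X)=e^{-X^2/2}/\sqrt{2\pi}$. This is the kernel of the free operator $G=e^{-p^2/2}$, and $\int w^2dX=1/\lambda$.

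Lemma 1 with $s_0=1$ and $\chi=\gamma x$ gives $\iint\Psi^2e^{2\gamma X}\le e^{\gamma^2}$. Averaging over a centered Gaussian $\gamma$ of variance $1/4$, we obtain

$$
\iint\Psi^2/w\le\lambda. \tag{11}
$$

Let $f(x)=\int\Psi(x,x')\,dx'$, so that $\int f^2=\lambda R$, and write $\Psi=f(x)w(X)+\Psi^\perp$. Expanding the square and using (11),

$$
\iint(\Psi^\perp)^2/w\le\lambda\varepsilon,\qquad\text{hence}\qquad\|\Psi-fG\|^2\le\sqrt2\,\varepsilon. \tag{12}
$$

A nearly ideal lifetime thus makes $\Psi$ close to the kernel of a perfect wire multiplied by an envelope $f$. This gives a precise meaning to the local 1D continuum of Ref. [5].

The envelope varies slowly. The symmetry of $\Psi$ gives $[f(x)-f(x')]\,w=\Psi^\perp(x',x)-\Psi^\perp(x,x')$, so

$$
\iint[f(x)-f(x')]^2w\le4\lambda\varepsilon,\qquad\|f(\cdot+y)-f\|^2\le C(1+y^2)\,\varepsilon. \tag{13}
$$

The second bound follows from the first by Fourier transformation, since $1-\cos qy\le C(1+y^2)(1-e^{-q^2/2})$.

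For any kernel $O$, let $O_q(X)$ be its unitary Fourier transform with respect to $(x+x')/2$. The variable $q$ is the momentum transfer. With $K=-i\partial_X$, multiplication by a function $\varphi(p)$ becomes $\varphi(K+q/2)$ on the left and $\varphi(K-q/2)$ on the right.

The function $\Psi_q$ is even in $X$, so $\hat f(q)=\int\cos(qX/2)\,\Psi_q\,dX$. With $J(q)=\int|\Psi_q|^2w^{-1}dX$, the Cauchy–Schwarz inequality gives $|\hat f|^2\le\frac12(1+e^{-q^2/2})J$. We also have $\int J\le\lambda$, $\int|\hat f|^2=\lambda(1-\varepsilon)$ and $\|\Psi_q\|^2\le\sqrt2J/\lambda$. These relations combine into

$$
\int(1-e^{-q^2/2})\,\|\Psi_q\|^2\,dq\le2\sqrt2\,\varepsilon. \tag{14}
$$

## V. Localization length of the eigenstates

Equation (14) says that $\Psi$ almost commutes with smooth bounded functions of the momentum. We convert this into a length by an uncertainty relation of the Wigner–Yanase type [14], in which the centers of the eigenstates drop out.

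Let $\varphi$ be real and bounded, with a bounded derivative. Put $\tilde Y=i[\Psi,\varphi(p)]$, and let $Y$ be its restriction to $I\times I$. In the eigenbasis, $Y_{jl}=i(\sqrt{\rho_j}-\sqrt{\rho_l})\varphi_{jl}$. Define

$$
S_{jl}=\tfrac12(\sqrt{\rho_j}+\sqrt{\rho_l})\,x_{jl}\quad(j\ne l),\qquad S_{jj}=0.
$$

Functions of $\omega$ act on such matrices entry by entry, and $\langle\cdot,\cdot\rangle$ is the scalar product of kernels. Equation (3) gives $\|\eta^{1/2}S\|\le\xi_t$. The relation $i[\varphi(p),x]=\varphi'(p)$ gives

$$
\mathrm{Tr}\,\rho\,\varphi'(p)=i\sum_{j,l}(\rho_j-\rho_l)\varphi_{jl}x_{lj}=2\langle\eta S,Y\rangle+2\langle(1-\eta)S,Y\rangle.
$$

In the last term we use $|Y_{jl}|=\tanh(|\omega|/2)(\sqrt{\rho_j}+\sqrt{\rho_l})|\varphi_{jl}|$ and $(1-\eta)|\omega|\le\eta^{1/2}/t$. The matrix $(\sqrt{\rho_j}+\sqrt{\rho_l})\varphi_{jl}$ has norm at most $2\sup|\varphi|$. Therefore

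$$
\mathrm{Tr}\,\rho\,\varphi'(p)\le2|\langle\eta S,Y\rangle|+\frac{2\xi_t}t\sup|\varphi|. \tag{15}
$$

*Proof of (b).* Take $\varphi(p)=\int_0^pe^{-k^2}dk$, so that $\sup|\varphi|=\sqrt\pi/2$. Since $g\le g_0\le1$,

$$
\mathrm{Tr}\,\rho\,\varphi'(p)=\frac1\lambda\int g\,g_0\ge\frac1\lambda\int g_0^2-\varepsilon=\frac1{\sqrt2}-\varepsilon.
$$

By concavity of $1-e^{-\zeta}$,

$$
|\varphi(K+q/2)-\varphi(K-q/2)|^2\le\min(q^2,\pi)\le\pi\,\frac{1-e^{-q^2/2}}{1-e^{-\pi/2}}.
$$

Equation (14) then gives $\|Y\|\le\|\tilde Y\|\le3.35\sqrt\varepsilon$, and (15) becomes

$$
\frac1{\sqrt2}-\varepsilon\le\xi_t\Big(6.7\sqrt\varepsilon+\frac{\sqrt\pi}t\Big).
$$

Restoring the units of length, $\lambda/2\sqrt\pi$, and of time, $\hbar/2k_BT$, yields (5). ∎

For small $\varepsilon$ and $t=\infty$, this explicit bound is within a factor 2.8 of the optimum. The appendix removes this factor and proves (a). It shows that large momentum transfers, including the backscattering responsible for Anderson localization, do not contribute to (15) at leading order.

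## VI. Monolayer steps and quantum boxes

We now prove that the criterion of Ref. [5] is sufficient for step disorder. Let $V$ consist of plateaus of lengths $L_j$ and arbitrary heights $V_j$. Let $\bar L$ be the mean of the $L_j$ with weights $a_j=e^{-V_j/k_BT}$.

Imposing Neumann conditions at the steps lowers every eigenvalue, so $Z\le\sum a_j(1+L_j/\lambda)$. In the path integral for $\lambda RZ=\iint e^{-H/k_BT}(x,x')$, we keep only the paths that stay on one plateau. The mean maximal excursion of a free path in a given direction is $\lambda/\pi$, so $\lambda RZ\ge\sum a_j(L_j-2\lambda/\pi)$. It follows that

$$
\varepsilon\le\Big(1+\frac2\pi\Big)\frac\lambda{\bar L+\lambda}. \tag{16}
$$

Long islands therefore give a nearly ideal oscillator strength, even when the steps are much higher than $k_BT$.

The temperature dependence alone has no converse. Consider hard-wall boxes with a common floor, in mutual equilibrium, whose lengths are distributed as $L^{-9}dL$. The shortest boxes are exponentially depopulated. Level $j$ has Boltzmann factor $\exp(-\pi j^2\lambda^2/4L^2)$ and an oscillator strength proportional to $L$. Rescaling $L$ by $\lambda$ shows that $R$ does not depend on $T$, so $\tau\propto\sqrt T$ whenever $\Delta\ll k_BT$.

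This system is nevertheless zero-dimensional. The total population of level $j$ is proportional to $j^{-8}$, so more than 99.5% of the excitons occupy ground states. Their boxes have mean length $5\pi\lambda/32\approx0.49\lambda$.

We finally turn to the data of Ref. [5], where $\lambda\approx50$ nm at 10 K. The fitted intrinsic time is $170\pm20$ ps, against a calculated 150 ps [1]. Taking the calculated value as exact and neglecting $\Delta/k_BT$ gives $R\approx0.88$. By (7), a parabolic well with $\hbar\Omega=1.9\,k_BT$ and $\xi\approx12$ nm has the same $R$. A lifetime known to this accuracy at one temperature cannot certify a larger length, and the 400 nm reported in Ref. [5] rests on the images.

The theorem also fixes the accuracy required. By (6), $\varepsilon\le0.59\%$ guarantees $\sigma\ge\lambda$ in every potential. By (7), $\varepsilon=0.67\%$ does not.

## VII. Conclusion

Within the rigid exciton model, the qualitative link between the $\sqrt T$ law and the 1D regime becomes an inequality valid for every static potential. As the deficit $\varepsilon$ of the radiative rate tends to zero, the smallest compatible localization length is asymptotically $\lambda/\sqrt{48\pi\varepsilon}$, and parabolic wells attain it. The excitons spread over this length on times large compared to $\hbar/(k_BT\sqrt\varepsilon)$. Using the criterion requires thermal equilibrium and an independent value of $\tau_0$, but no knowledge of the disorder. Dynamical disorder and exciton ionization are not covered.

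## Appendix: The optimal constant

We prove (a). Limits are taken along the given sequence, with all auxiliary parameters fixed. For $q_0>0$, we write $O_<$ and $O_>$ for the parts of a kernel with $|q|\le q_0$ and $|q|>q_0$. We also put $\langle X\rangle=\sqrt{1+X^2}$.

### 1. Small momentum transfers

Let $\mathbb E$ now include the uniform average over $\theta$, so that $\mathbb Eh^2=1/6$. The function $\mu(z)=6\,\mathbb E[h\,1_{h>z}]$ is an even probability density with Gaussian tails. It satisfies $\mathbb E[h\,n(z+h)]=\frac16(\mu*n)'(z)$.

For large $\ell$, put $\kappa(z)=e^{-|z|/\ell}/2\ell$ and

$$
\bar n=\mu*\kappa*n,\qquad F=\int\frac{\bar n'^2}{\bar n},\qquad u=-\kappa*\frac{\bar n'}{\bar n},\qquad v=\kappa*\Big(\frac{\bar n'}{\bar n}\Big)^2.
$$

Since $|\kappa'|=\kappa/\ell$, we have $v\le\ell^{-2}$, $u^2\le v$ and $u'^2\le v/\ell^2$. Likewise $(\kappa*n)(z+h)\le e^{|h|/\ell}(\kappa*n)(z)$, and hence $\kappa*n\le[1+O(1/\ell)]\,\bar n$. These facts give

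$$
\mathbb E\!\int n(z+h)\,h\,u\,dz=-\frac F6,\qquad\int n(z+h)\,v\,dz\le e^{|h|/\ell}[1+O(1/\ell)]\,F. \tag{A1}
$$

Insert $b=-\frac12y\theta(1-\theta)u(z)$ in (9). Jensen's inequality gives $R\le\mathbb E\int n(z+h)e^\zeta dz$, where

$$
\zeta=hu+\frac{y^2u'^2}{64},\qquad|\zeta|\le\Big(|h|+\frac{y^2}{64\ell^3}\Big)\sqrt v.
$$

We apply $e^\zeta\le1+\zeta+\frac12\zeta^2e^{|\zeta|}$ and (A1), and find

$$
R\le1-\frac F6+\frac F{12}[1+O(1/\ell)].
$$

Thus $N=\sqrt{\bar n}$ satisfies $\|N'\|^2=F/4\le3\varepsilon[1+O(1/\ell)]$, uniformly in the potential.

We next compare $N$ with $f$. Since $\sqrt{n(x)}=\|\Psi(x,\cdot)\|$, Eq. (12) gives $\|\sqrt n-f/\sqrt\lambda\|\le C\sqrt\varepsilon$. The triangle inequality and (13) then give

$$
\|N-\sqrt n\|^2\le\int(\mu*\kappa)(y)\,\|\sqrt n(\cdot-y)-\sqrt n\|^2dy\le C_\ell\,\varepsilon.
$$

Hence $\Psi$ differs from $\sqrt\lambda\,N(x)w(X)$ by at most $C_\ell\sqrt\varepsilon$ in norm. Multiplication by $q$ is the operator $-i(\partial_x+\partial_{x'})$, which maps the latter kernel to one of norm $\|N'\|$. We conclude that

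$$
\|q\Psi_<\|\le\big[\sqrt3+O(1/\ell)+C_\ell\,q_0\big]\sqrt\varepsilon. \tag{A2}
$$

### 2. Large momentum transfers

**Lemma 2.** *Suppose that $\varepsilon\to0$, that the operators $A$ are uniformly bounded in operator norm, and that $\|[A,\Psi]\|\to0$. Then $O=A\Psi$ satisfies $\|\langle X\rangle^{-1}O_>\|\to0$.*

*Proof.* By (12) and its adjoint, $O=AGf+o(1)=fGA+o(1)$ in norm. Therefore

$$
[G,O]=(GAG)f-f(GAG)+o(1).
$$

The kernel of $GAG$ is uniformly bounded, because $w\in L^2$. The first bound in (13) thus gives

$$
\|\sqrt w\,[G,O]\|\to0. \tag{A3}
$$

In the $(q,K)$ representation, $[G,\cdot\,]$ is multiplication by

$$
D_q(K)=e^{-(K+q/2)^2/2}-e^{-(K-q/2)^2/2}.
$$

For $q\ne0$ this function vanishes only at $K=0$.

Fix $\delta>0$. We also have $O=AfG+o(1)=GfA+o(1)$, and

$$
\|fG\,1_{|p|>\Lambda}\|^2\le\frac\lambda{2\pi}\int_{|p|>\Lambda}e^{-p^2}dp.
$$

So for $\Lambda$ large enough, the part of $O$ outside $\{|K|\le\Lambda,\ |q|\le2\Lambda\}$ has norm at most $\delta+o(1)$.

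We claim that there is a constant $C'=C_{\delta,\Lambda,q_0}$ such that, for all $\psi\in L^2(dX)$ and $q_0\le|q|\le2\Lambda$,

$$
\|\langle X\rangle^{-1}1_{|K|\le\Lambda}\psi\|\le\delta\|\psi\|+C'\|\sqrt w\,D_q(K)\psi\|. \tag{A4}
$$

This is the usual compactness argument of Ehrling's lemma. If (A4) failed, there would be unit vectors $\psi_i$ and numbers $q_i$ with $\sqrt wD_{q_i}\psi_i\to0$ and with left side larger than $\delta$. Along a subsequence, $q_i\to q\neq0$ and $\psi_i\to\psi$ weakly. Then $\sqrt wD_q\psi=0$, so $\psi=0$. But $\langle X\rangle^{-1}1_{|K|\le\Lambda}$ is compact, so the left side tends to zero, a contradiction.

Applying (A4) to $O_q$, taking the $L^2$ norm in $q$ and using (A3), we obtain $\limsup\|\langle X\rangle^{-1}O_>\|\le\delta(1+\sup\|O\|)$. Since $\delta$ is arbitrary, the lemma follows. ∎

### 3. End of the proof

Take $\varphi(p)=\sin(ap)/a$ with $a>0$. By (12),

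$$
\mathrm{Tr}\,\rho\,\varphi'(p)=g(a)=\langle\Psi,\Psi e^{iap}\rangle\to e^{-a^2/4}.
$$

The kernel of $[\Psi,e^{iap}]$ is

$$
[f(x)-f(x+a)]\,w(X+a)+\Psi^\perp(x,x'-a)-\Psi^\perp(x+a,x').
$$

The same formula holds with $-a$, so (12) and (13) give

$$
\|\langle X\rangle\tilde Y\|\le C_a\sqrt\varepsilon. \tag{A5}
$$

We introduce the frequency filter $\Pi=e^{-\omega^2/2\omega_0^2}$, with $\omega_0=M\sqrt\varepsilon$ and $M$ fixed. Eventually $\omega_0\le1$, and then $1-\Pi\le C\tanh(|\omega|/2)/\omega_0$. Now $2\tanh(|\omega|/2)|S_{jl}|=|[\Psi,x]_{jl}|$, and $\|[\Psi,x]\|=\|X\Psi\|\le C$ by (11). Hence $\|(1-\Pi)S\|\le C/\omega_0$. Splitting $\langle\eta S,Y\rangle$ with this filter, (15) and (A5) give

$$
g(a)\le2\xi_t\Big(\|\Pi Y\|+\frac1{at}\Big)+\frac{C_a}M. \tag{A6}
$$

It remains to bound $\|\Pi Y\|$. Because $\sqrt{\rho_j/\rho_l}=e^{-\omega}$, we can write $\Pi^2Y=\sqrt\varepsilon\,A\Psi$ with

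$$
A_{jl}=i\varepsilon^{-1/2}(e^{-\omega}-1)\,\Pi^2\,\varphi_{jl}.
$$

The function $(e^{-\omega}-1)\Pi^2$ equals $\omega_0$ times a function of $\omega/\omega_0$ whose Schwartz seminorms are bounded uniformly for $\omega_0\le1$. Its Fourier transform therefore has $L^1$ norm at most $C\omega_0$. Writing $A$ as the corresponding time integral of $e^{iHt'}\varphi\,e^{-iHt'}$, we see that its operator norm is at most $CM/a$. Moreover,

$$
\|[\Psi,A]\|=\varepsilon^{-1/2}\|(e^{-\omega}-1)\Pi^2Y\|\le CM\|Y\|\to0.
$$

Lemma 2 therefore applies. Together with (A5) it gives

$$
\begin{aligned}
\|\Pi Y\|^2=\langle\Pi^2Y,\tilde Y\rangle&\le\|\Pi Y\|\,\|\tilde Y_<\|+\|\langle X\rangle^{-1}(\Pi^2Y)_>\|\,\|\langle X\rangle\tilde Y\|\\
&\le\|\Pi Y\|\,\|q\Psi_<\|+o(\varepsilon),
\end{aligned}
$$

where we used $|\varphi'|\le1$. We insert (A2), pass to the limit along the sequence, and then let $q_0\to0$ and $\ell\to\infty$ in that order. The result is $\limsup\|\Pi Y\|/\sqrt\varepsilon\le\sqrt3$.

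Since $t\sqrt\varepsilon\to\infty$, Eq. (A6) now gives

$$
2\sqrt3\,\liminf\xi_t\sqrt\varepsilon\ \ge\ e^{-a^2/4}-C_a/M.
$$

Letting $M\to\infty$ and then $a\to0$, we obtain $\liminf12\,\varepsilon\,\xi_t^2\ge1$. As $\lambda^2=4\pi$ in our units, this is (4). ∎
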